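\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathfrak D}

\title{Hilbert functions of points on\\ Schubert varieties in the affine Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Our starting point is the paper \cite{kr} of Kodiyalam and Raghavan. Proving a conjecture of Kreiman and Lakshmibai \cite{kl}, they find the Hilbert function and the multiplicity at every point of every Schubert variety in the Grassmannian. We take up the same question in the affine Grassmannian of $GL_n$. Let $X_\lambda$ be the spherical Schubert variety attached to integers $\lambda_1\ge\dots\ge\lambda_n$, and let $e^\mu$ be the point with elementary divisors $\mu_1\ge\dots\ge\mu_n$. What is the Hilbert function of the tangent cone to $X_\lambda$ at $e^\mu$? By a theorem of Lusztig \cite{lu}, this includes the same question for all points of all closures of nilpotent conjugacy classes of matrices.

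We answer the question, in every characteristic, \emph{whenever no $\mu_i$ lies strictly between $\lambda_{n-1}$ and $\lambda_2$}. The tangent cone is then Cohen--Macaulay, and its Hilbert series is an explicit product. For each $n$ the hypothesis holds on a full-dimensional cone of pairs $(\lambda,\mu)$. It holds, in particular,
\begin{itemize}
\item at every point of every $X_\lambda$ when $n=3$;
\item at every point of $X_\lambda$ when $\lambda_2-\lambda_{n-1}\le1$, for any $n$ (these varieties exhaust the affine Grassmannian);
\item at every point of the closure of a nilpotent class of hook type.
\end{itemize}
For example, the multiplicity of $X_{(N,0,\dots,0,-N)}$ at the base point is $\binom{2n-2}{n-1}^N$. The pairs that violate the hypothesis, which exist for $n\ge4$, are not settled here.

The method of \cite{kr} cannot be carried over. There the tangent cone degenerates to a Stanley--Reisner scheme. Here it need not even be reduced: Yakimova \cite{ya} showed this for the nilpotent cone of $\mathfrak{gl}_6$ at a matrix of Jordan type $(4,2)$, a case to which our theorem applies. We instead realize a neighbourhood of $e^\mu$ in $X_\lambda$ as a complete intersection in a family of cones whose general member is a product of determinantal varieties. The Hilbert function can be read off once we know that the family is flat and that the initial forms of the equations are a regular sequence. Both facts come from one count along the anti-diagonals of a matrix.

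The result is stated as Theorem~\ref{tmain} in \S\ref{stheorem}. In \S\ref{sreduction} we construct the family and reduce the theorem to the count, which is carried out in \S\ref{sproof}. In \S\ref{sinterpretation} we translate the result to nilpotent matrices and interpret the factors of the product.

The closest earlier result is that of Panyushev, Premet and Yakimova \cite[Theorem 5.4 and Corollary 5.5]{ppy}. They show, in characteristic zero, that every tangent cone to the full nilpotent cone of $\mathfrak{gl}_n$ is a complete intersection. This amounts to the case $\lambda_2=\dots=\lambda_n$, and so it also disposes of $n=2$. The use of anti-diagonals to treat the coefficients of a characteristic polynomial comes from their proof; for minors it is standard, see \cite{ht}. The singularities of $X_\lambda$ along the largest orbits of its boundary are described by Malkin, Ostrik and Vybornov \cite{mov}, and tangent spaces are studied by Besson, Hong and Yu \cite{bhy}. In finite-dimensional flag varieties, Hilbert functions are known in the covexillary case \cite{ly} and at cominuscule points \cite{gk}. Moving conditions from $z=0$ to distinct points of the line is the factorization idea of Beilinson and Drinfeld (see \cite{zhu}). Products of determinantal Hilbert series occur also for jet schemes of determinantal varieties \cite{gjs,xz}; we do not use those results.

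\section{The Theorem}\label{stheorem}

In this section we fix notation, state the theorem, and draw two consequences.

Let $k$ be an algebraically closed field and $n\ge3$. The \emph{affine Grassmannian} is $\Gr=GL_n(k((z)))/GL_n(k[[z]])$. For a sequence of integers $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$, write $z^\lambda=\operatorname{diag}(z^{\lambda_1},\dots,z^{\lambda_n})$, and let $e^\lambda$ be its image in $\Gr$. The \emph{Schubert variety} $X_\lambda$ is the closure, with reduced structure, of the $GL_n(k[[z]])$-orbit of $e^\lambda$. It is projective of dimension $\sum_{i<j}(\lambda_i-\lambda_j)$, and it is normal and Cohen--Macaulay \cite{fa,zhu}. It is the union of the orbits of the $e^\mu$ with $\mu\le\lambda$, where $\mu\le\lambda$ means that $\mu_1+\dots+\mu_i\le\lambda_1+\dots+\lambda_i$ for all $i$, with equality for $i=n$. So only the points $e^\mu$ need be considered.

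For a local ring $(R,\m)$ with residue field $k$, write
\[
\sum_{s\ge0}\dim_k(\m^s/\m^{s+1})\,q^s=\frac{h(q)}{(1-q)^{\dim R}}.
\]
We call $h$ the \emph{$h$-polynomial} of $R$. The multiplicity of $R$ is $h(1)$.

Put $[m]=1+q+\dots+q^{m-1}$. For $0\le i\le p$, let $\Delta_{p,i}$ be the $h$-polynomial at the origin of the variety of $p\times p$ matrices of corank at least $i$. This variety is irreducible of codimension $i^2$. With $r=p-i$, one has \cite{ch}
\[
\Delta_{p,i}=q^{-\binom r2}\det\Big(\sum_s\binom{p-\alpha}{s}\binom{p-\beta}{s}q^s\Big)_{1\le\alpha,\beta\le r}.
\]
In particular $\Delta_{p,p}=1$ and $\Delta_{n,n-1}=\sum_s\binom{n-1}{s}^2q^s$.

Fix $\mu\le\lambda$ such that no $\mu_i$ lies strictly between $\lambda_{n-1}$ and $\lambda_2$. We can then choose $l$, $0\le l\le n$, with
\begin{equation}\label{egap}
\mu_i\ge\lambda_2\quad\text{for }i\le l,\qquad\qquad \mu_i\le\lambda_{n-1}\quad\text{for }i>l.
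\end{equation}
Define $\kappa$ by $\kappa_1=\lambda_2$, $\kappa_n=\lambda_{n-1}$, and $\kappa_i=\lambda_i$ for $1<i<n$. Put $a=\lambda_1-\lambda_2$ and $b=\lambda_{n-1}-\lambda_n$, and set
\begin{gather*}
\nu^+_m=\mu_m-\kappa_{l+1-m}\quad(1\le m\le l),\qquad
\nu^-_m=\kappa_{l+m}-\mu_{n+1-m}\quad(1\le m\le n-l),\\
c=a-\sum_m\nu^+_m=b-\sum_m\nu^-_m .
\end{gather*}
The two expressions for $c$ agree because $\sum\mu_i=\sum\lambda_i$. The $\nu^\pm_m$ are non-negative by (\ref{egap}). So is $c$: it equals $\sum_{i\le l}(\lambda_i-\mu_i)$ if $0<l<n$, and it equals $a$ or $b$ if $l$ is $0$ or $n$.

\begin{theorem}\label{tmain}
Let $\mu\le\lambda$, and suppose that no $\mu_i$ lies strictly between $\lambda_{n-1}$ and $\lambda_2$. Then the tangent cone to $X_\lambda$ at $e^\mu$ is Cohen--Macaulay, and the $h$-polynomial of the local ring $\mathcal O_{X_\lambda,e^\mu}$ is
\[
\Delta_{n,n-1}^{\,c}\;
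\prod_{i=1}^{l-1}\Delta_{l,i}^{\,\kappa_i-\kappa_{i+1}}
\prod_{i=l+1}^{n-1}\Delta_{n-l,n-i}^{\,\kappa_i-\kappa_{i+1}}\;
\prod_{m=1}^{l}[m]^{\nu^+_m}\prod_{m=1}^{n-l}[m]^{\nu^-_m}.
\]
In particular, the Hilbert function does not depend on the characteristic of $k$.
\end{theorem}

The proof is given in \S\ref{sreduction} and \S\ref{sproof}. Here are two cases in which the hypothesis is vacuous.

\begin{corollary}\label{cmain}
\begin{enumerate}
\item Let $\lambda=(a,0,\dots,0,-b)$ and $\mu\le\lambda$. Put $c=a-\sum_i\max(\mu_i,0)$. The multiplicity of $X_\lambda$ at $e^\mu$ is
\[
\binom{2n-2}{n-1}^{c}\ \prod_{t\ge1}\big(\#\{i\mid\mu_i\ge t\}\big)!\ \big(\#\{i\mid\mu_i\le-t\}\big)!\,.
\]
\item Let $n=3$ and $\mu\le\lambda$. If $\mu_2\ge\lambda_2$, the $h$-polynomial of $X_\lambda$ at $e^\mu$ is
\[
(1+4q+q^2)^{\min(\mu_3,\lambda_2)-\lambda_3}\,(1+q)^{\mu_2-\lambda_2}\,(1+q+q^2)^{\max(\mu_3-\lambda_2,0)}.
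\]
If $\mu_2<\lambda_2$, it is obtained by applying this formula to $(-\lambda_3,-\lambda_2,-\lambda_1)$ and $(-\mu_3,-\mu_2,-\mu_1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1) we have $\kappa=0$ and $\Delta_{n,n-1}(1)=\binom{2n-2}{n-1}$. Further, $\prod_{m\le l}m^{\mu_m}=\prod_{t\ge1}(\#\{i\mid \mu_i\ge t\})!$, and similarly for the negative entries. In (2), take $l=3$ if $\mu_3\ge\lambda_2$ and $l=2$ otherwise. For the last assertion, use the automorphism of $\Gr$ induced by the inverse transpose.
\end{proof}

\section{Reduction of the proof to a dimension count}\label{sreduction}

In this section we deduce Theorem~\ref{tmain} from Proposition~\ref{pcount} below.

The inverse transpose negates and reverses $\lambda$ and $\mu$, replaces $l$ by $n-l$, and leaves the product in the theorem unchanged. So we may assume $l\ge1$. Multiplying by a power of $z$, we may also assume $\kappa_l=0$. Then (\ref{egap}) reads
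\begin{equation}\label{enorm}
\mu_i\ge\kappa_1\ge0\quad(i\le l),\qquad\qquad -\mu_j\ge-\kappa_n\ge0\quad(j>l).
\end{equation}

For $I\subseteq\{1,\dots,n\}$, let $I_+$ and $I_-$ consist of the elements of $I$ that are $\le l$ and $>l$ respectively, and put $\mu(I)=\sum_{i\in I}|\mu_i|$. An $n\times n$ matrix $Y$ has corresponding blocks $Y_{++},Y_{+-},Y_{-+},Y_{--}$. Its submatrix with rows $I$ and columns $J$ is $Y_{IJ}$. When $|I|=|J|$ we set
\[
\sigma(I,J)=|I_+|-|J_-|.
\]
Define $e(\sigma)$, for $l-n\le\sigma\le l$, by
\[
e(0)=0,\qquad e(\sigma)-e(\sigma-1)=\kappa_{l+1-\sigma}.
\]
By (\ref{enorm}),
\begin{equation}\label{eslope}
e(\sigma)-e(\sigma-1)\le|\mu_i|\quad(i\le l),\qquad e(\sigma-1)-e(\sigma)\le|\mu_j|\quad(j>l).
\end{equation}
For $1\le t\le\kappa_1$ let $p_t=\#\{i\mid\kappa_i\ge t\}$, and for $1\le t\le-\kappa_n$ let $p'_t=\#\{i\mid\kappa_i\le-t\}$. Comparing successive differences, we see that
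\begin{equation}\label{ee}
e(\sigma)=\sum_t\max(\sigma-l+p_t,0)+\sum_t\max(-\sigma-(n-l)+p'_t,0).
\end{equation}
Finally, put
\[
d_{ij}=\max(\mu_i,0)+\max(-\mu_j,0),\qquad
\delta=\sum_{i,j}d_{ij}+(2n-1)c-\sum_tp_t^2-\sum_tp_t'^{\,2}.
\]
We write $[z^t]F$ for the coefficient of $z^t$ in $F$.

\subsection{A family of cones}

Let $B$ be the affine space with co-ordinates $x_t$ $(1\le t\le\kappa_1)$, $y_t$ $(1\le t\le-\kappa_n)$, and $Q_0,\dots,Q_{c-1}$. Put $Q=z^c+\sum_uQ_uz^u$. Let $U\subseteq B$ be the open set on which $Q\prod(z-x_t)\prod(z-y_t)$ has no repeated root. Let $V$ be the vector space of $n\times n$ matrices $Z$ over $k[z]$ with $\deg Z_{ij}<c+d_{ij}$. Consider the points of $U\times V$ at which
\begin{itemize}
\item $Z(\zeta)$ has rank at most $1$ for every root $\zeta$ of $Q$;
\item $Z_{++}(x_t)$ has corank at least $p_t$ for every $t$;
\item $Z_{--}(y_t)$ has corank at least $p'_t$ for every $t$.
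\end{itemize}
Let $\A\subseteq B\times V$ be the closure of this set, with reduced structure, and let $S$ be its co-ordinate ring. The degree in $Z$ gives a grading $S=\bigoplus S_m$. We have $S_0=k[B]$, and $S$ is generated over $S_0$ by $S_1$.

Put $Y=Z/Q$, expanded as a Laurent series in $z^{-1}$. The coefficients of $Y_{ij}$ lie in $S_1$, and $\deg Y_{ij}<d_{ij}$.

\begin{lemma}\label{lfamily}
\begin{enumerate}
\item $\A$ is irreducible of dimension $\dim B+\delta$. Its scheme-theoretic fibre over each point of $U$ is a cone with Hilbert series $h_0/(1-q)^\delta$, where
\[
h_0=\Delta_{n,n-1}^{\,c}\prod_t\Delta_{l,p_t}\prod_t\Delta_{n-l,p'_t}.
\]
\item For $|I|=|J|$, the series $Q\det Y_{IJ}$ belongs to $S[z]$. Modulo the $x_t$ and $y_t$, it is divisible by $z^{e(\sigma(I,J))}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $U'\to U$ be the finite \'etale cover on which the roots of $Q$ are ordered; $U'$ is irreducible. The three conditions involve the values of $Z_{ij}$ at $c+\kappa_1$ distinct points if $i,j\le l$, at $c-\kappa_n$ distinct points if $i,j>l$, and at $c$ distinct points otherwise. By (\ref{enorm}) this number is at most $c+d_{ij}$. Divide $Z_{ij}$ by the monic polynomial having these points as roots. Over $U'$, the coefficients of the quotients together with the values form linear co-ordinates on $V$. The reduced scheme $\A\times_BU'$ is therefore $U'\times C$, where $C$ is the product of a vector space and of the determinantal varieties named in the conditions. The cone $C$ has $h$-polynomial $h_0$ and dimension
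\[
\dim V-c(n-1)^2-\sum p_t^2-\sum p_t'^{\,2}=\delta.
\]

(2) Write $\sigma=\sigma(I,J)$, and consider a point of $\A$ over $U$. If a square matrix over $k[z]$ has corank $r$ at $\zeta$, its determinant vanishes to order at least $r$ there. So $\det Z_{IJ}$ vanishes to order at least $|I|-1$ at each root of $Q$, and $Q\det Y_{IJ}$ is a polynomial. The rank of $Z_{IJ}(x_t)$ is at most $l-p_t+|I_-|+|J_-|$, so its corank is at least $\sigma-l+p_t$. Similarly the corank of $Z_{IJ}(y_t)$ is at least $-\sigma-(n-l)+p'_t$. Thus $Q\det Y_{IJ}$ is divisible by
\[
E=\prod_t(z-x_t)^{\max(\sigma-l+p_t,\,0)}\prod_t(z-y_t)^{\max(-\sigma-(n-l)+p'_t,\,0)}.
\]
The coefficients of the negative powers of $z$ in $Q\det Y_{IJ}/E\in S((z^{-1}))$ vanish on a dense subset of $\A$, and so are zero. By (\ref{ee}), $E$ has degree $e(\sigma)$.
\end{proof}

Note that $h_0$ is the product of the factors $\Delta$ in Theorem~\ref{tmain}. Indeed, for $i<l$ there are $\kappa_i-\kappa_{i+1}$ values of $t$ with $p_t=i$. For $i\ge l$ there are $\kappa_i-\kappa_{i+1}$ values with $p'_t=n-i$, and $\Delta_{n-l,n-l}=1$.

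\subsection{The Schubert variety as a complete intersection}

Let $\Theta=\operatorname{diag}(z^{|\mu_1|},\dots,z^{|\mu_n|})+Y$. Then $\Theta_{ij}=z^{d_{ij}}\Omega_{ij}$, where the matrix $\Omega$ is congruent to the identity modulo $z^{-1}S[[z^{-1}]]$. We have
\begin{equation}\label{eexpand}
\det\Theta_{IJ}=\sum_{P\subseteq I\cap J}\pm\, z^{\mu(P)}\det Y_{I\setminus P,\,J\setminus P},
\end{equation}
with all signs positive if $I=J$. Deleting an index from both $I$ and $J$ lowers $\sigma(I,J)$ by one if the index is $\le l$, and raises it by one otherwise. So Lemma~\ref{lfamily}(2) and (\ref{eslope}) give $Q\det\Theta_{IJ}\in S[z]$ and
\begin{equation}\label{ediv}
z^{e(\sigma(I,J))}\ \text{ divides }\ Q\det\Theta_{IJ}\ \text{ modulo the $x_t$ and $y_t$}.
\end{equation}
In particular,
\[
F^+=Q\det\Theta_{++}\qquad\text{and}\qquad F^-=Q\det\Theta_{--}
\]
are polynomials. (An empty determinant is $1$.) They are monic, of degrees $e(l)+a$ and $e(l-n)+b$ respectively. Put
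\[
\begin{aligned}
f^+_s&=[z^s]F^+&&\text{for } e(l)\le s<e(l)+a,\\
f^-_s&=[z^s]F^-&&\text{for } e(l-n)\le s<e(l-n)+b.
\end{aligned}
\]
Let $(A,\m)$ be the local ring of $\A$ at the origin.

\begin{proposition}\label{pci}
The elements $x_t,y_t,f^+_s,f^-_s$ form a regular sequence in $A$, and the quotient of $A$ by them is isomorphic to $\mathcal O_{X_\lambda,e^\mu}$. Consequently $A$ is Cohen--Macaulay.
\end{proposition}

We need Hironaka's lemma in the following form.

\begin{lemma}\label{lhironaka}
Let $A$ be the local ring of a closed point on an irreducible variety, and let $t_1,\dots,t_N$ lie in its maximal ideal. Suppose that $(t_1,\dots,t_N)$ has a unique minimal prime $\p$, that $\p$ has height $N$, that the $t_i$ generate $\p A_\p$, and that $A/\p$ is normal. Then $A$ is normal, and the $t_i$ form a regular sequence generating $\p$.
\end{lemma}

\begin{proof}
The case $N=0$ is trivial, and $N=1$ is \cite[III, Lemma 9.12]{ha}. In general, let $\q$ be a minimal prime of $t_1A$. The quotient of $A/\q$ by $t_2,\dots,t_N$ has dimension at least $\dim A-N$, so $\q\subseteq\p$. Since the $t_i$ are a regular system of parameters of $A_\p$, we get $\q A_\p=t_1A_\p$. Thus $\q$ is unique and $t_1$ generates $\q A_\q$. By induction, $A/\q$ is normal and $t_2,\dots,t_N$ is a regular sequence in it generating $\p/\q$. By the case $N=1$, $A$ is normal and $\q=t_1A$.
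\end{proof}

\begin{proof}[Proof of Proposition~\ref{pci}]
Let $\X$ be the closed subscheme of $\Gr$ whose points over a $k$-algebra $R$ are locally given by the matrices $T$ satisfying
\begin{equation}\label{eminors}
\begin{gathered}
\text{all $s\times s$ minors of $T$ lie in } z^{\lambda_{n-s+1}+\dots+\lambda_n}R[[z]]\quad(1\le s<n),\\
\det T\in z^{\lambda_1+\dots+\lambda_n}R[[z]]^\times.
\end{gathered}
\end{equation}
It is of finite type, and $\X_{\rm red}=X_\lambda$ by the Smith normal form. We use the standard open chart of $\Gr$ around $e^\mu$ \cite{fa,zhu}. Its $R$-points are the matrices $z^\mu G$ with $G\in GL_n(R[z^{-1}])$ congruent to the identity modulo $z^{-1}$.

First we check that $\X$ is generically reduced. A tangent vector at $e^\lambda$ is a matrix $T=z^\lambda(1+\epsilon H)$, where $\epsilon^2=0$ and $H_{ij}\in z^{-1}k[z^{-1}]$. Let $J=\{j,\dots,n\}$. Applying (\ref{eminors}) to $T_{JJ}$ for every $j$ shows that the diagonal of $H$ vanishes. For $i<j$, let $I=(J\setminus\{j\})\cup\{i\}$. Applying (\ref{eminors}) to $T_{JI}$ and $T_{IJ}$ shows that $H_{ji}=0$ and that $H_{ij}$ has a pole of order at most $\lambda_i-\lambda_j$. The tangent space thus has dimension at most $\dim X_\lambda$. So $\X$ is smooth at $e^\lambda$, and, being irreducible, it is generically reduced.

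Now let $R$ be the quotient of $S$ by the elements in the proposition. By (\ref{ediv}), over $R$ we have $F^+=z^{e(l)+a}$ and $F^-=z^{e(l-n)+b}$. Form, over $R((z^{-1}))$, the principal pivot transform
\[
T=\begin{pmatrix}\Theta_{++}-\Theta_{+-}\Theta_{--}^{-1}\Theta_{-+}&\ \Theta_{+-}\Theta_{--}^{-1}\\[2pt]
-\Theta_{--}^{-1}\Theta_{-+}&\ \Theta_{--}^{-1}\end{pmatrix}.
\]
The matrix $z^{-\mu}T$ is the same transform of $\Omega$, so it is congruent to the identity modulo $z^{-1}$. For column vectors $\xi,\eta$, the equation $\eta=T\xi$ is equivalent to $(\eta_+,\xi_-)=\Theta(\xi_+,\eta_-)$. So $T$ and $\Theta$ have the same graph, up to a permutation of the $2n$ co-ordinates. Comparing Pl\"ucker co-ordinates, we see that every $s\times s$ minor of $T$ has the form
\[
\pm\frac{\det\Theta_{IJ}}{\det\Theta_{--}}=\pm\frac{Q\det\Theta_{IJ}}{F^-},\qquad\text{where } s=|I_+|+(n-l)-|J_-|.
\]
For $1\le s<n$, it follows from (\ref{ediv}) that this minor is a polynomial times $z$ raised to the power
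\[
e(l-n+s)-e(l-n)-b=\kappa_{n-s+1}+\dots+\kappa_n-b=\lambda_{n-s+1}+\dots+\lambda_n .
\]
Also $\det T=F^+/F^-=z^{\lambda_1+\dots+\lambda_n}$. Hence $z^{-\mu}T\in GL_n(R[z^{-1}])$, and $T$ satisfies (\ref{eminors}).

We have obtained a morphism from $\operatorname{Spec}R$ to the chart of $\X$ around $e^\mu$, which sends the origin to $e^\mu$. It is a closed immersion. Indeed, $\Theta$ is the pivot transform of $T$, and $Q=z^{e(l-n)+b}/\det\Theta_{--}$. So the coefficients of $Q$ and of $Z=QY$, which generate $R$, are polynomials in the coefficients of $T$.

The proposition lists $N=\kappa_1-\kappa_n+a+b$ elements. We have $\sum d_{ij}=n\sum|\mu_i|$ and $\sum|\mu_i|=\sum p_t+\sum p'_t+a+b-2c$. Therefore
\[
\begin{aligned}
\dim A-N&=\delta+c-a-b\\
&=(n-1)(a+b)+\sum p_t(n-p_t)+\sum p'_t(n-p'_t)=\dim X_\lambda.
\end{aligned}
\]
The quotient of $A$ by the $N$ elements is thus a quotient of $\mathcal O_{\X,e^\mu}$ of dimension at least $\dim\X$. It is therefore a quotient by a nilpotent ideal. So it has a unique minimal prime, it is generically reduced, and its reduction is the normal ring $\mathcal O_{X_\lambda,e^\mu}$. Lemma~\ref{lhironaka} gives the first assertion. The second follows because $X_\lambda$ is Cohen--Macaulay.
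\end{proof}

\subsection{Initial forms}

Let $\n\subseteq k[B]$ be the ideal of the origin, and put $M=S/\n S$. This is a graded quotient of $k[V]$. Over the origin of $B$ we have $Y=z^{-c}Z$. So we now regard $V$ as the space of matrices $Y$ in which $Y_{ij}$ is a linear combination of the $z^t$ with $-c\le t<d_{ij}$. By Lemma~\ref{lfamily}(2), the following forms on $V$ vanish in $M$:
\begin{equation}\tag{E1}
[z^t]\det Y_{IJ},\qquad |I|=|J|,\quad t<e(\sigma(I,J))-c.
\end{equation}
Let $P^+_m=\{1,\dots,m\}$ and $P^-_m=\{n-m+1,\dots,n\}$. We also consider the following forms, where $1\le m\le l$ in (E2) and $1\le m\le n-l$ in (E3):
\begin{align}
&[z^t]\sum_{P\subseteq P^+_l,\ |P|=m}z^{\mu(P^+_m)-\mu(P)}\det Y_{PP},&&0\le t+c-e(m)<\nu^+_m;\tag{E2}\\
&[z^t]\sum_{P\subseteq P^-_{n-l},\ |P|=m}z^{\mu(P^-_m)-\mu(P)}\det Y_{PP},&&0\le t+c-e(-m)<\nu^-_m;\tag{E3}\\
&[z^t]\Big(\sum_{i\le l}z^{-|\mu_i|}Y_{ii}-\sum_{j>l}z^{-|\mu_j|}Y_{jj}\Big),&&-c\le t<0.\tag{E4}
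\end{align}
There are $\sum\nu^+_m+\sum\nu^-_m+c=a+b-c$ forms in (E2)--(E4).

\begin{proposition}\label{pcount}
\begin{enumerate}
\item The zero set in $V$ of {\rm(E1)} has dimension at most $\delta$.
\item The zero set in $V$ of {\rm(E1)--(E4)} has dimension at most $\delta-(a+b-c)$.
\end{enumerate}
\end{proposition}

Let us see how this implies the theorem.

By part (1), $\dim A/\n A\le\dim A-\dim B$. Since $A$ is Cohen--Macaulay, the co-ordinates of $B$ form a regular sequence in $A$. Hence $M$ is Cohen--Macaulay of dimension $\delta$. Moreover, the graded $M$-module $\operatorname{Tor}_1^{k[B]}(S,k)$ vanishes after localization at the irrelevant ideal, and so is zero. Each finite $k[B]$-module $S_m$ is therefore free at $\n$. Its rank can be computed over $U$. By Lemma~\ref{lfamily}(1), the Hilbert series of $M$ is $h_0/(1-q)^\delta$.

The $s$-th power of the ideal of the origin in $S$ is $\bigoplus_m\n^{\max(s-m,0)}S_m$. Together with the freeness just proved, this gives
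\[
\gr_\m A=\bigoplus_m\gr_\n S_m=M\otimes_kk[B].
\]
We use the following standard fact: if elements $g_i\in\m^{m_i}$ have classes in $\m^{m_i}/\m^{m_i+1}$ that form a regular sequence in $\gr A$, then $\gr(A/(g_i))$ is the quotient of $\gr A$ by these classes. It shows first that $\bar A=A/(x_t,y_t)$ has associated graded ring $M[Q_0,\dots,Q_{c-1}]$. Let $\bar\m$ be the maximal ideal of $\bar A$.

We now find the classes of the $f^+_s$. By (\ref{eexpand}),
\[
F^+=\sum_{P\subseteq P^+_l}z^{\mu(P^+_l)-\mu(P)}\,Q\det Y_{PP}.
\]
Put $s_m=e(m)+\mu_{m+1}+\dots+\mu_l$ for $0\le m\le l$. Then
\[
s_l=e(l),\qquad s_{m-1}-s_m=\nu^+_m\ge0,\qquad s_0+c=e(l)+a.
\]
Over $\bar A$, the term indexed by $P$ has its coefficients in $\bar\m^{|P|}$, and it is divisible by $z^{s_{|P|}}$ by Lemma~\ref{lfamily}(2). Suppose that $s_m\le s<s_{m-1}$. Only terms with $|P|\ge m$ contribute to $f^+_s$. So $f^+_s\in\bar\m^m$, and its class in degree $m$ is the form (E2) with $t=s-s_m+e(m)-c$. The remaining values are $s=s_0+u$ with $0\le u<c$. For these, the class of $f^+_s$ in degree one is
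\[
Q_u+[z^{u-c}]\sum_{i\le l}z^{-|\mu_i|}Y_{ii}.
\]
The same argument applies to $F^-$, with $e(-m)+\mu(P^-_{n-l})-\mu(P^-_m)$ in place of $s_m$. The classes of the $f^-_s$ are the forms (E3) and the forms
\[
Q_u+[z^{u-c}]\sum_{j>l}z^{-|\mu_j|}Y_{jj}\qquad(0\le u<c).
\]

Eliminating the $Q_u$, we see that the quotient of $M[Q_0,\dots,Q_{c-1}]$ by these $a+b$ classes is the quotient of $M$ by (E2)--(E4). By part (2) of the proposition, its dimension is at most $(\delta+c)-(a+b)$. As $M[Q_0,\dots,Q_{c-1}]$ is Cohen--Macaulay of dimension $\delta+c$, the classes form a regular sequence. By Proposition~\ref{pci} and the fact recalled above,
\begin{equation}\label{econe}
\gr\mathcal O_{X_\lambda,e^\mu}\cong M/\big(\text{(E2), (E3), (E4)}\big).
\end{equation}
This ring is Cohen--Macaulay. Dividing by a non-zero-divisor of degree $m$ multiplies the $h$-polynomial by $[m]$. So the $h$-polynomial is $h_0\prod[m]^{\nu^+_m}\prod[m]^{\nu^-_m}$, as asserted in Theorem~\ref{tmain}.

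\section{The Proof}\label{sproof}

It remains to prove Proposition~\ref{pcount}. We degenerate the equations so that the anti-diagonals of $Y$ no longer interact, and then treat each anti-diagonal by itself.

\subsection{Preparation}

For $1\le r\le2n-1$, let $\D_r$ be the set of positions $(i,j)$ of an $n\times n$ matrix with $i+j=r+1$. A subset $\Sigma$ of $\D_r$ is the anti-diagonal of a unique square submatrix $Y_{IJ}$. Put
\[
\sigma(\Sigma)=\sigma(I,J),\qquad Y_\Sigma=\prod_{(i,j)\in\Sigma}Y_{ij}.
\]
A position contributes $1$ to $\sigma(\Sigma)$ if it lies in the block $++$, contributes $-1$ if it lies in the block $--$, and contributes $0$ otherwise. The non-zero values of $\sigma(\D_r)$, in order of increasing $r$, are
\[
1,2,\dots,l,\dots,2,1,\quad-1,-2,\dots,-(n-l),\dots,-2,-1.
\]
Since $1+2+\dots+p+\dots+2+1=p^2$, we get from (\ref{ee})
\begin{equation}\label{esum}
\sum_re(\sigma(\D_r))=\sum_tp_t^2+\sum_tp_t'^{\,2}.
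\end{equation}

To treat both parts of the proposition together, we introduce integers $\phi_r$. For part (1), all $\phi_r$ are zero. For part (2), set
\[
\phi_1=\nu^+_1+c,\qquad\phi_m=\nu^+_m\ \ (2\le m\le l),\qquad\phi_{2n-m}=\nu^-_m\ \ (1\le m\le n-l),
\]
and let the other $\phi_r$ be zero. These ranges do not overlap, and in part (2) we have $\sum\phi_r=a+b-c$. In both parts, the bound to be proved is $\delta-\sum\phi_r$.

\subsection{The degeneration}

Fix an integer $L>n^3$. Give every coefficient of $Y_{ij}$ the weight $(i-j)^2+\rho_i$, where
\[
\rho_i=L(n+l+1-i)\quad(i\le l),\qquad\qquad\rho_i=Li\quad(i>l).
\]
In the expansion of any minor of $Y$, the anti-diagonal term is strictly the heaviest, by the rearrangement inequality. The numbers $\rho_i$ decrease on $P^+_l$ and increase on $P^-_{n-l}$, in steps that outweigh the contribution of the $(i-j)^2$. So the heaviest term of the sum in (E2) is the anti-diagonal term for $P=P^+_m$, namely $Y_{\D_m}$. In (E3) it is $Y_{\D_{2n-m}}$. In (E4) it is $z^{-\mu_1}Y_{11}$, because $\rho_1$ is the largest of the $\rho_i$.

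In each case, the indicated coefficient of the heaviest term is either zero or the top-weight part of the form. In either event it lies in the initial ideal, for these weights, of the ideal generated by the forms. A homogeneous ideal and its initial ideal have zero sets of the same dimension.

Write $\val$ for the order at $z=0$, with $\val0=\infty$. We conclude that it suffices to bound the dimension of the set of $Y\in V$ satisfying, for every $r$,
\begin{align}
\val Y_\Sigma&\ge e(\sigma(\Sigma))-c\qquad\text{for all }\Sigma\subseteq\D_r,\label{esub}\\
\val Y_{\D_r}&\ge e(\sigma(\D_r))-c+\phi_r.\label{efull}
\end{align}
Here (\ref{esub}) comes from (E1); for empty $\Sigma$ it says $0\ge-c$. In part (2), the forms (E2) and (E3) kill the next $\nu^\pm_m$ coefficients of $Y_{\D_r}$. For $r=1$, the forms (E4) kill the $c$ coefficients after those, since $e(1)+\nu^+_1=\mu_1$. This gives (\ref{efull}).

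\subsection{Proof of Proposition~\ref{pcount}}

For $Y\in V$ put $u_{ij}=\min(\val Y_{ij},d_{ij})$. Thus $u_{ij}=d_{ij}$ exactly when $Y_{ij}=0$.

\begin{lemma}\label{lanti}
If $Y$ satisfies {\rm(\ref{esub})} and {\rm(\ref{efull})}, then for every $r$
\[
\sum_{(i,j)\in\D_r}u_{ij}\ge e(\sigma(\D_r))-c+\phi_r.
\]
\end{lemma}

\begin{proof}
Let $\Sigma\subseteq\D_r$ be the set of positions at which $Y_{ij}\ne0$. If $\Sigma=\D_r$, the assertion is (\ref{efull}). Suppose that $\Sigma\ne\D_r$. By (\ref{esub}),
\[
\sum_{(i,j)\in\Sigma}u_{ij}\ge e(\sigma(\Sigma))-c.
\]
Adjoin the remaining positions of $\D_r$ to $\Sigma$ one at a time. When $(i,j)$ is adjoined, the left side grows by $d_{ij}$. This equals $|\mu_i|$ in the block $++$ and $|\mu_j|$ in the block $--$, and it is non-negative elsewhere. By (\ref{eslope}), the right side grows by at most $d_{ij}$. So the inequality persists, which proves the lemma when $\phi_r=0$.

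In the other cases we show that the last step has a surplus of at least $\phi_r$. If $r=m$ with $2\le m\le l$, the last position has $i,j\le m$, and
\[
d_{ij}=\mu_i\ge\mu_m=\big(e(m)-e(m-1)\big)+\nu^+_m.
\]
If $r=2n-m$ with $1\le m\le n-l$, the last position has $i,j\ge n+1-m$, and
\[
d_{ij}=-\mu_j\ge-\mu_{n+1-m}=\big(e(-m)-e(1-m)\big)+\nu^-_m.
\]
There remains $r=1$, which we check directly: in part (2) we have $u_{11}=\mu_1=e(1)-c+\phi_1$.
\end{proof}

There are only finitely many arrays $(u_{ij})$. The matrices with a given array lie in a subspace of $V$ of dimension $\sum(d_{ij}-u_{ij})$. By Lemma~\ref{lanti} and (\ref{esum}), for the arrays that occur this is at most
\[
\sum_{i,j}d_{ij}+(2n-1)c-\sum_tp_t^2-\sum_tp_t'^{\,2}-\sum_r\phi_r=\delta-\sum_r\phi_r.
\]
Proposition~\ref{pcount} is proved, and with it Theorem~\ref{tmain}.\qed

\section{Interpretations}\label{sinterpretation}

\subsection{Nilpotent matrices}

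The map sending a nilpotent $n\times n$ matrix $X$ to the class of $z-X$ in $\Gr$ identifies the closure of the conjugacy class of Jordan type $\lambda$ with an open subset of $X_\lambda$. It takes the matrices of type $\mu$ into the orbit of $e^\mu$ \cite{lu}.

\begin{corollary}\label{cnil}
Let $\mu\le\lambda$ be partitions of $n$. Suppose that $\mu$ has $l$ non-zero parts, all of them at least $\lambda_2$; this is automatic if $\lambda$ is a hook. At a matrix of Jordan type $\mu$, the closure of the class of type $\lambda$ has a Cohen--Macaulay tangent cone, with $h$-polynomial
\[
[l]^{\mu_l-\lambda_2}\ \prod_{m=2}^{l-1}[m]^{\mu_m-\lambda_{l+1-m}}\ \prod_{i=2}^{l-1}\Delta_{l,i}^{\,\lambda_i-\lambda_{i+1}}.
\]
\end{corollary}

\begin{proof}
Condition (\ref{egap}) holds with this $l$. If $l<n$, then $\lambda_i=\mu_i=0$ for $i>l$. So $c=0$, and the factors $\Delta_{n-l,n-i}^{\kappa_i-\kappa_{i+1}}$ and $[m]^{\nu^-_m}$ in Theorem~\ref{tmain} all equal $1$. If $l=n$, then $c=\lambda_{n-1}-\lambda_n$, and $\Delta_{n,n-1}^c$ supplies the factor with $i=n-1$.
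\end{proof}

For $\lambda=(n)$ the multiplicity is $\prod m^{\mu_m}$, in agreement with \cite{ppy}. For $\mu=(1,\dots,1)$ we recover the $h$-polynomial at the origin of the variety $\mathcal N_{p,i}$ of nilpotent $p\times p$ matrices of corank at least $i\ge1$. It is $\Delta_{p,i}\,[1][2]\cdots[p-i]$.

\subsection{The factors of the product}

By (\ref{econe}), the tangent cone is a complete intersection in a flat degeneration of a product of determinantal varieties. Its $h$-polynomial can also be read off column by column. Normalize as in \S\ref{sreduction}, so that $l\ge1$ and $\kappa_l=0$. Then
\[
\nu^+_m=\#\{t>\kappa_1\mid\mu_m\ge t\}+\#\{1\le t\le\kappa_1\mid m\le l-p_t\},
\]
and there is a similar expression for $\nu^-_m$. So $X_\lambda$ has at $e^\mu$ the same $h$-polynomial as the product of the following cones has at its vertex:
\begin{itemize}
\item $c$ copies of $\mathcal N_{n,n-1}$, the closure of the minimal nilpotent class;
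\item the varieties $\mathcal N_{l,p_t}$ for $1\le t\le\kappa_1$, and $\mathcal N_{n-l,p'_t}$ for $1\le t\le-\kappa_n$;
\item the full nilpotent cones of matrices of size $\#\{i\mid\mu_i\ge t\}$ for $t>\kappa_1$, and of size $\#\{i\mid\mu_i\le-t\}$ for $t>-\kappa_n$.
\end{itemize}
The numbers $\Delta_{p,i}(1)$ count tuples of non-intersecting lattice paths \cite{ht,kr}. The multiplicity is thus a product of factorials and of counts of the kind that occur in the ordinary Grassmannian.

\begin{example}
Let $\lambda=(7,2,1,0,-4)$ and $\mu=(3,3,2,0,-2)$. Then $\kappa=(2,2,1,0,0)$, $l=3$, $\nu^+=(2,1,0)$, $\nu^-=(2,0)$, and $c=2$. The $h$-polynomial is
\[
(1+16q+36q^2+16q^3+q^4)^2\,(1+4q+q^2)\,(1+q),
\]
and the multiplicity is $70^2\cdot6\cdot2=58800$.
\end{example}

The hypothesis of the theorem is what gives (\ref{eslope}). By that inequality, adding $\operatorname{diag}(z^{|\mu_i|})$ to $Y$ preserves the divisibility of its minors, so that $e^\mu$ can be placed at the vertex of a cone. The argument breaks down when some $\mu_i$ lies strictly between $\lambda_{n-1}$ and $\lambda_2$, and we have no general formula in that case.

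\end{document}
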